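\documentclass[abstracton,numbers=noendperiod]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\OG}{OG}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The normal bundle of homogeneous varieties of Picard number one}
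\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a rational homogeneous variety of Picard number one and dimension at least two has slope stable normal bundle in every linearly normal embedding. This was known in the few cases where the bundle is irreducible, and R.~Shang proved semistability for Veronese varieties. The proof bounds the rank of a destabilizing subbundle from above by Lichnerowicz's eigenvalue estimate, and from below by the representation theory of the highest root. The statement fails in Picard number two.
\end{abstract}

\section{Introduction}

A smooth complex variety $X$ in projective space comes with a tangent bundle and a normal bundle, and one can ask of each whether it is slope stable. For the tangent bundle of a rational homogeneous variety $X=G/P$ of Picard number one the answer is positive, see for instance \cite{AB10}.

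The normal bundle depends on the embedding and is much less understood. Most results concern curves; we refer to \cite{EL92} and to the survey \cite{CLV26}. In higher dimension, J.~Kleppe and R.~Mir\'o-Roig \cite{KM16} treated linear determinantal varieties, and R.~Shang \cite{Sha24} proved that every Veronese variety has semistable normal bundle.

For a few homogeneous varieties the normal bundle comes from an irreducible representation of $P$, and is therefore stable by the theorem of Ramanan and Umemura \cite{Ram66,Ume78}. This happens for quadratic Veronese varieties, and for the minimal embeddings of quadrics, Grassmannians of lines, the spinor tenfold and the Cayley plane. In general, however, the normal bundle is an iterated extension of many irreducible bundles (see \cite{LM03}), and the following question appears to have remained open.

\begin{question}
Let $X$ be a rational homogeneous variety of Picard number one, embedded by a complete linear system. Is its normal bundle stable?
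\end{question}

The normal bundle of a rational normal curve is a sum of line bundles of equal degree. We show that these curves are the only exceptions.

\begin{theorem}\label{thm:main}
Let $X$ be a rational homogeneous variety of Picard number one and dimension at least $2$, and let $X\subsetneq\PP(V)$ be the embedding by the complete linear system of any ample line bundle. Then $\NN_{X/\PP(V)}$ is slope stable.
\end{theorem}

Here is an outline of the proof. Let $n$ and $\iota$ be the dimension and the index of $X$, and let the embedding be given by $\OO_X(k)$. Homogeneous subbundles of the normal bundle correspond to $P$-submodules $W\subseteq V$ containing the affine tangent space. We do not classify these. In Section~\ref{sec:upper} we use the K\"ahler--Einstein metric of $X$ to show that a destabilizing $W$ satisfies
\[
\dim W-1<\frac{kn(n+1)}{\iota}.
\]
The inequality behind this goes back to Bourguignon, Li and Yau \cite{BLY94} and, for vector bundles, to \cite{AGL07,BG08}. Those papers use a bundle to bound the first eigenvalue of the Laplacian. We use the known eigenvalue to bound the bundle.

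In Section~\ref{sec:extremal} we restrict to the copy of $\mathfrak{sl}_2$ given by the highest root and find that a destabilizing $W$ contains a specific extremal weight vector. In Section~\ref{sec:stability} we check that $W$ is then too large. It follows that the normal bundle is polystable, and it remains to show that it does not split. Appendix~\ref{app:exc} contains the numerical check for the exceptional groups, and Appendix~\ref{app:two} gives unstable examples of Picard number two.

\begin{remark}
By \cite{UY86}, the normal bundle in Theorem~\ref{thm:main} has a Hermite--Einstein metric. Hence all the bundles $\mathcal I_X^j/\mathcal I_X^{j+1}$ are polystable.
\end{remark}

\section{Destabilizing subbundles of the normal bundle}

\subsection{Facts about homogeneous varieties}\label{sec:facts}

Write $X=G/P$, where $G$ is simple and simply connected and $P$ is the maximal parabolic subgroup of a simple root $\alpha$. Let $\omega$ be the corresponding fundamental weight and $L$ the Levi subgroup. Simple roots are numbered as in \cite{Bou68}. A positive root $\beta$ gives an $\mathfrak{sl}_2$-triple $e_\beta,h_\beta,f_\beta$, and we put $\langle\nu,\beta\rangle=\nu(h_\beta)$.

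The coefficient of $\alpha$ defines a grading $\g=\bigoplus\g_i$. Let $\Psi$ be the set of roots of positive degree. Then
\[
n=\dim X=|\Psi|,\qquad \sum_{\beta\in\Psi}\beta=\iota\omega,
\]
where $\iota$ is the index of $X$. Let $\theta$ be the highest root, normalize the inner product by $(\theta,\theta)=2$, and put
\[
r=\langle\omega,\theta\rangle .
\]
Recall that $\langle\beta,\theta\rangle\in\{0,1\}$ for every positive root $\beta\ne\theta$.

We omit $C_m/P_1$, $B_m/P_m$ and $G_2/P_1$, which are homogeneous under larger groups, and we regard the quadric threefold as $C_2/P_2$. The varieties with $r=1$ are then the following.
\begin{center}
\begin{tabular}{lcc}
\toprule
$X$ & $n$ & $\iota$\\
\midrule
$\Gr(a,a+b)$ & $ab$ & $a+b$\\
quadrics & $n$ & $n$\\
spinor varieties $D_m/P_m$ & $m(m-1)/2$ & $2m-2$\\
$E_6/P_1$, $E_7/P_7$ & $16$, $27$ & $12$, $18$\\
$\SG(a,2m)=C_m/P_a$, $a\ge2$, $q=2m-2a$ & $aq+a(a+1)/2$ & $q+a+1$\\
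$F_4/P_4$ & $15$ & $11$\\
\bottomrule
\end{tabular}
\end{center}
The first four rows and the Lagrangian Grassmannians $\SG(m,2m)$ are the Hermitian symmetric spaces, that is, those with $\g_2=0$. The varieties with $r\ge2$ are the orthogonal Grassmannians $\OG(a,m)$ with $a\ge2$ and $m-2a\ge3$, and the remaining varieties of exceptional type.

Fix $k\ge1$ and let $V=V(\lambda)$ be the irreducible module of highest weight $\lambda=k\omega$, with highest weight vector $v$. The \emph{depth} of a weight $\nu$ is the coefficient of $\alpha$ in $\lambda-\nu$. It grades every $P$-submodule $M\subseteq V$ by $L$-modules $M_j$, and $(\nu,\omega)$ is a decreasing affine function of it. We will use the following standard facts.

\begin{lemma}\label{lem:basic}
Let $M\subseteq V$ be a $P$-submodule.
\begin{enumerate}
\item[(a)] If $M_j\neq0$, then $M_i\ne0$ for $0\le i\le j$. If $M_j=V_j\ne0$, then $M_i=V_i$ for $i\le j$.
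\item[(b)] Let $\nu$ be a weight of $M$ and let $\gamma$ be a positive root or a root of $L$. If $\langle\nu,\gamma\rangle<0$, then $\nu+\gamma,\nu+2\gamma,\dots,s_\gamma\nu$ are weights of $M$.
\item[(c)] Let $M'$ be a subspace of a finite-dimensional $\mathfrak{sl}_2$-module which is stable under $e$ and $h$. For $j>0$, the eigenvalue $j$ of $h$ on $M'$ has at least the multiplicity of $-j$. In particular $\tr(h|M')\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nilradical of the Lie algebra of $P$ is generated by $\g_1$. Its invariants in $V$ are $\CC v$, and it generates $V$ from the piece of largest depth. This gives (a). Parts (b) and (c) hold because $e^j$ is injective on the eigenspace of $h$ with eigenvalue $-j$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $u\in V(\omega)$ be an extremal vector of weight $\mu$. Suppose that the $P$-orbit of $[u]$ has dimension at least $d\ge1$ and spans a projective space of dimension $p$. If a $P$-submodule $M\subseteq V$ contains the extremal vector of weight $k\mu$, then $\dim M-1\ge kp$. For $k\ge2$ we also have
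\[
\dim M-1\ge\frac k2\left((d+1)(p+1)-\binom{d+1}2-1\right).
\]
\end{lemma}
\begin{proof}
Under $V\subseteq\operatorname{Sym}^kV(\omega)$ the extremal vector is $u^k$. Hence $\dim M$ is at least the value at $k$ of the Hilbert function of the orbit closure. A general linear section of codimension $d$ spans its $\PP^{p-d}$, so its Hilbert function is at least $p-d+1$ in positive degrees. Summing $d$ times gives
\[
\dim M\ge H(k):=\binom{k+d}{d}+(p-d)\binom{k+d-1}{d}.
\]
The sequence $H$ is convex and $H(0)=1$, so $(H(k)-1)/k$ is nondecreasing. The two bounds come from its values at $1$ and $2$.
\end{proof}

\subsection{Description of the normal bundle}

The weights of a $P$-module $M$ add up to $c(M)\omega$ for some integer $c(M)$. The bundle $G\times_PM$ then has determinant $\OO_X(-c(M))$, and
\begin{equation}\label{eq:trace}
\tr(h_\beta|M)=c(M)\langle\omega,\beta\rangle .
\end{equation}

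The embedding by $\OO_X(k)$ identifies $X$ with the orbit of $[v]$ in the space $\PP(V)$ of lines in $V$. The affine tangent space $T=\g v$ has the basis consisting of $v$ and the $f_\beta v$ with $\beta\in\Psi$, and
\[
\NN_{X/\PP(V)}(-k)=G\times_P(V/T).
\]
Put $N=\dim V$. Since $c(V)=0$, this bundle has rank $N-n-1$ and determinant $\OO_X(c(T))$, where
\[
c(T)=k(n+1)-\iota .
\]
From now on we assume $n\ge2$ and $X\ne\PP(V)$, so that $c(T)>0$.

\begin{definition}
A $P$-submodule $T\subsetneq W\subsetneq V$ of dimension $w$ is \emph{destabilizing} if
\begin{equation}\label{eq:destab}
\frac{c(W)}{N-w}\le\frac{c(T)}{N-n-1}.
\end{equation}
\end{definition}

Equivalently, the slope of $G\times_P(W/T)$ is at least that of $G\times_P(V/T)$. A destabilizing $W$ satisfies
\begin{equation}\label{eq:neg}
c(W)<c(T),
\end{equation}
so the numbers $(\nu,\omega)$, taken over the weights $\nu$ of $W/T$, have negative sum. This already settles the simplest cases.

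\begin{lemma}\label{lem:easy}
There is no destabilizing submodule if $X=\PP^n$. The same holds if $k=1$ and $X$ is Hermitian symmetric, $\SG(2,2m)$ or $F_4/P_4$.
\end{lemma}
\begin{proof}
In these cases every piece $V_j$ on which $(\nu,\omega)<0$ is an irreducible $L$-module. For $\PP^n$ the pieces are symmetric powers. For the minimal embedding of a Hermitian symmetric space all pieces are irreducible, see \cite{LM03}. In the last two cases $V$ is self-dual, and the pieces in question are $V_3\cong V_1^\vee$ and $V_4\cong V_0^\vee$.

By \eqref{eq:neg} and Lemma~\ref{lem:basic}(a), a destabilizing $W$ would equal $V_0\oplus\dots\oplus V_j$ for some $j$. Every weight of $V/W$ is then deeper than every weight of $W/T$. So the quotient bundle has strictly larger slope than the subbundle, a contradiction.
\end{proof}

\subsection{An upper bound for the rank}\label{sec:upper}

For a K\"ahler form $\eta=\sqrt{-1}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$ we use the norm $|\bar\partial\varphi|^2=\sum g^{i\bar j}\varphi_{\bar j}\overline{\varphi_{\bar i}}$.

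\begin{theorem}[Lichnerowicz, see {\cite[Section 2.4]{Fut88}}]\label{thm:lich}
Let $(X,\eta)$ be a compact K\"ahler manifold with $\operatorname{Ric}\eta=\eta$. Every smooth function $\varphi$ of mean zero satisfies $\int|\bar\partial\varphi|^2\eta^n\ge\int|\varphi|^2\eta^n$.
\end{theorem}

\begin{proposition}\label{prop:upper}
Every $P$-submodule $W\subseteq V$ of dimension $w$ satisfies
\begin{equation}\label{eq:gap}
c(W)\ge\frac{\iota}{n}\cdot\frac{w(N-w)}{N}.
\end{equation}
If $W$ is destabilizing, then
\begin{equation}\label{eq:upper}
w-1<\frac{kn(n+1)}{\iota}.
\end{equation}
\end{proposition}
\begin{proof}
Let $K\subset G$ be a maximal compact subgroup. Give $V$ a $K$-invariant Hermitian form, and let $\eta$ be the $K$-invariant K\"ahler form in the class $2\pi c_1(X)$. Its Ricci form is invariant and lies in the same class, so $\operatorname{Ric}\eta=\eta$.

Let $\Pi\colon X\to\End V$ be the orthogonal projection onto the subbundle $\mathcal W=G\times_PW$ of the trivial bundle $V\otimes\OO_X$. By the formula for the curvature $\Theta$ of a subbundle \cite[Chapter I, \S6]{Kob87}, the $\eta$-trace of $\sqrt{-1}\tr\Theta$ is $-|\bar\partial\Pi|^2$. The form $\sqrt{-1}\tr\Theta$ represents $2\pi c_1(\mathcal W)=-(c(W)/\iota)[\eta]$. Hence $|\bar\partial\Pi|^2$ has mean value $nc(W)/\iota$.

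The mean value of $\Pi$ commutes with $K$, so it equals $(w/N)\operatorname{id}$. At every point we have
\[
\left|\Pi-\frac wN\operatorname{id}\right|^2=\frac{w(N-w)}N .
\]
Applying Theorem~\ref{thm:lich} to the entries of this matrix gives \eqref{eq:gap}.

If $W$ is destabilizing, then $w<N$ together with \eqref{eq:destab} and \eqref{eq:gap} yields
\[
w-n-1<\frac{w(N-n-1)}{N}\le\frac n\iota\,c(T)=\frac{kn(n+1)}\iota-n. \qedhere
\]
\end{proof}

\subsection{Extremal vectors in a destabilizing submodule}\label{sec:extremal}

We now view $V$ as a module over the $\mathfrak{sl}_2$ of the highest root. Put $\ell=\langle\lambda,\theta\rangle=kr$, and let $s$ be a lift of $s_\theta$ to the corresponding subgroup of $G$. It commutes with $e_\gamma$ for every root $\gamma$ orthogonal to $\theta$.

A weight vector $u$ killed by $e_\theta$ generates an irreducible $\mathfrak{sl}_2$-module, which we call the \emph{string} of $u$. Its lowest vector is $su$. A $P$-submodule meets a string of dimension $d$ in the span of its first $t$ vectors, for some $t$, and the trace of $h_\theta$ on this span is $t(d-t)$.

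The vectors $v$ and $f_\beta v$, for $\beta\in\Psi\setminus\{\theta\}$, are killed by $e_\theta$, and their weights are distinct modulo $\theta$. Their strings have dimensions $\ell+1$ and $d_\beta=\ell+1-\langle\beta,\theta\rangle$. The space $T$ is spanned by the first two vectors of the string of $v$ and the first vector of each other string. So \eqref{eq:trace} gives
\begin{equation}\label{eq:cT}
r\,c(T)=2(\ell-1)+\sum_{\beta\in\Psi\setminus\{\theta\}}(d_\beta-1).
\end{equation}
Now let $Y$ be any sum of strings whose weights are distinct modulo $\theta$, and let $W$ be a $P$-submodule. Then $W\cap Y$ is the sum of the intersections of $W$ with the strings. Lemma~\ref{lem:basic}(c), applied to the image of $W$ in $V/Y$, shows that
\begin{equation}\label{eq:cW}
r\,c(W)\ge\sum_{\text{strings of }Y}t(d-t).
\end{equation}

Assume for the rest of this section that $X$ is neither a projective space nor a Lagrangian Grassmannian. Let $\alpha_0$ be a simple root not orthogonal to $\theta$; it is unique outside type $A$. Let $\sigma$ be the sum of the simple roots on the path from $\alpha_0$ to $\alpha$ in the Dynkin diagram. This is a root of the same length as $\alpha$, and
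\[
\langle\sigma,\theta\rangle=\langle\omega,\sigma\rangle=1 .
\]
We define the extremal weight
\[
\mu=s_\theta s_\sigma\omega=\omega-\sigma-(r-1)\theta .
\]

\begin{proposition}\label{prop:extremal}
If $\ell\ge2$, then every destabilizing $W$ contains the extremal vector $sf_\sigma^kv$ of weight $k\mu$.
\end{proposition}
\begin{proof}
First note that $2\sigma-\theta\notin\Psi\cup\{0\}$. Indeed, if it lay in $\Psi$, then $\alpha$ would have coefficient $1$ in $\theta$. Then $\alpha$ and $\sigma$ would be long, and $2\sigma-\theta$ would have square length $6$. Since $\lambda-2\sigma+\theta$ has depth at most $1$, it is therefore not a weight of $V$.

Thus for $k\ge2$ the vector $f_\sigma^2v$ is killed by $e_\theta$, and its string has dimension $\ell-1$. Its weight is distinct modulo $\theta$ from those of $v$ and the $f_\beta v$: an equation $2\sigma-\beta=j\theta$ with $\beta=0$ or $\beta\in\Psi\setminus\{\theta\}$ forces $j=1$, as one sees by pairing with $\theta$. Let $Y$ be the sum of the strings of $v$, of the $f_\beta v$ and, if $k\ge2$, of $f_\sigma^2v$.

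Suppose that $sf_\sigma^kv\notin W$. We claim that no string of $Y$ lies entirely in $W$.
\begin{itemize}
\item The operator $sf_\sigma s^{-1}$ is a multiple of $e_{\theta-\sigma}$, so it preserves $W$. Hence $sf_\sigma^iv\notin W$ for $0\le i\le k$. This handles $v$, $f_\sigma v$ and $f_\sigma^2v$.
\item Let $\langle\beta,\theta\rangle=0$. Then $e_\beta sf_\beta v=se_\beta f_\beta v$ is a nonzero multiple of $sv$, so $sf_\beta v\notin W$.
\item Let $\langle\beta,\theta\rangle=1$. In type $A$, the operator $se_\beta s^{-1}$ is a root vector of $L$, and it maps $sf_\beta v$ to a nonzero multiple of $sv$. In the other types, the support of $\beta$ contains $\alpha$ and $\alpha_0$, the latter with coefficient $1$. So $\beta\ge\sigma$, and one can pass from $\beta$ to $\sigma$ through roots by subtracting simple roots other than $\alpha_0$. The corresponding raising operators commute with $s$ and take $sf_\beta v$ to a nonzero multiple of $sf_\sigma v$. In both cases $sf_\beta v\notin W$.
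\end{itemize}

This proves the claim. So the string of $f_\beta v$ contributes at least $d_\beta-1$ to \eqref{eq:cW}. The string of $v$ has $2\le t\le\ell$, and contributes at least $2(\ell-1)$ unless $t=\ell\ge3$. By \eqref{eq:neg} and \eqref{eq:cT} we must be in this exceptional case, where the contribution falls short by $\ell-2$.

If $k=1$, we obtain $r\,c(W)\ge r\,c(T)-(r-2)$. This contradicts \eqref{eq:neg}, because $c(W)$ and $c(T)$ are integers.

If $k\ge2$, we use that $f_\theta^2v\in W$. Write $[e_{\theta-\sigma},f_\theta]=bf_\sigma$ with $b\neq0$. The vector $e_{\theta-\sigma}f_\sigma v$ has weight $\lambda-2\sigma+\theta$ and hence vanishes, so
\[
e_{\theta-\sigma}^2f_\theta^2v=2b^2f_\sigma^2v .
\]
Thus $W$ meets the string of $f_\sigma^2v$ without containing it. This adds at least $\ell-2$ to \eqref{eq:cW}, and again we contradict \eqref{eq:neg}.
\end{proof}

\section{Stability of the normal bundle}\label{sec:stability}

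We show that no destabilizing submodule exists by contradicting \eqref{eq:upper}. For the classical groups we write weights in the usual coordinates as $(x_1,\dots,x_a;y)$, so that $\omega=(1^a;0)$. An extremal vector of $V$ generates an irreducible $L$-module. We will need that the $\mathrm{GL}_a$-module of highest weight $(1^{a-2},0,-1)$ has dimension $a(a^2-1)/3$.

\subsection{The varieties with $r=1$}

\begin{lemma}\label{lem:lines}
Let $k\ge2$, and let $X$ be Hermitian symmetric or $\SG(a,2m)$ with $a\ge3$. Then there is no destabilizing submodule.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:easy} we may assume $X\ne\PP^n$. Let $W$ be destabilizing. We first show that it contains the extremal vector $sv$ of weight $k(\omega-\theta)$.

Outside type $C$ this follows from Proposition~\ref{prop:extremal}. Indeed, $\theta-\sigma$ is a root of $L$, and its reflection takes $\mu=\omega-\sigma$ to $\omega-\theta$.

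In type $C$ we have $\theta=2\varepsilon_1$. Consider the $\mathfrak{sl}_2$-triple with $e=\sum_{i\le a}e_{2\varepsilon_i}$. Its element $h$ acts on the weight $(x;y)$ by $\sum x_i$. The eigenvalues of $h$ on $T$ are at least $ka-2>0$, and its trace on $W/T$ is negative by \eqref{eq:neg}. By Lemma~\ref{lem:basic}(c), $W$ must then have a weight with $\sum x_i\le2-ka$. All weights of $V$ satisfy $x_i\ge-k$, so for $a\ge3$ some $x_i$ equals $-k$. For $a=m=2$, the module $W$ meets one of the last two pieces of $V$. These are irreducible, and each has a weight with $x_1=-k$. So in all cases $W$ meets the eigenspace of $h_\theta$ with eigenvalue $-k$. This eigenspace is an irreducible $\mathfrak{sp}_{2m-2}$-module with highest weight vector $sv$, whence $sv\in W$.

Let $v_\omega$ be the highest weight vector of $V(\omega)$. We apply Lemma~\ref{lem:hilbert} to $u=f_\theta v_\omega$. Since $f_\theta$ generates $\g$ as a $P$-module, the orbit of $[u]$ spans $\PP(\g v_\omega)=\PP^n$. The equality $\sum_{\beta\in\Psi}\langle\beta,\theta\rangle=\iota$ shows that exactly $\iota-2$ roots $\beta\in\Psi$ have $\langle\beta,\theta\rangle=1$. The corresponding vectors $e_{\theta-\beta}u$, together with $e_\theta u$, are independent modulo $u$. Thus the orbit has dimension at least $\iota-1$, and we contradict \eqref{eq:upper} provided that
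\[
\iota(n+1)-\binom\iota2-1-\frac{2n(n+1)}{\iota}\ge0 .
\]
The left side is concave in $n$. It equals $(\iota-3)(\iota+2)/2$ at $n=\iota$ and vanishes at $n=\binom\iota2$. The table in Section~\ref{sec:facts} shows that $3\le\iota\le n\le\binom\iota2$.
\end{proof}

\begin{proposition}\label{prop:r1}
If $r=1$, then there is no destabilizing submodule.
\end{proposition}
\begin{proof}
Let $W$ be destabilizing. After Lemmas~\ref{lem:easy} and~\ref{lem:lines}, two cases remain.

\emph{The case $k=1$ and $X=\SG(a,2m)$ with $3\le a<m$.} Here $\ell=1$ and $q=2m-2a\ge2$. The strings of $v$ and of the $f_\beta v$ with $\langle\beta,\theta\rangle=1$ lie in $T$. Comparing \eqref{eq:neg}, \eqref{eq:cT} and \eqref{eq:cW}, we find that $sf_\beta v\in W$ for some $\beta\in\Psi$ orthogonal to $\theta$. Applying raising operators of $\mathfrak{sp}_{2m-2}$ gives $sf_\alpha v\in W$. This is an extremal vector of weight $(-1,1^{a-2},0;1,0,\dots,0)$ and depth $3$. Since $T_3=0$,
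\[
w-n-1\ge a(a-1)\frac{(a+1)q}3\ge a(a-1)\left(q+\frac{a-1}4\right).
\]
On the other hand, \eqref{eq:upper} says that
\[
w-n-1<\frac n\iota(n+1-\iota)
=a(a-1)\frac{\left(q+\frac{a+1}2\right)\left(q+\frac a2\right)}{q+a+1}.
\]
These bounds are incompatible, because
\[
\left(q+\frac{a-1}4\right)(q+a+1)-\left(q+\frac{a+1}2\right)\left(q+\frac a2\right)=\frac{(a+1)(q-1)}4>0 .
\]

\emph{The case $k\ge2$ and $X=\SG(2,2m)$ with $m\ge3$, or $X=F_4/P_4$.} The root $\sigma$ is conjugate to $\alpha$ under the Weyl group of $L$. By Proposition~\ref{prop:extremal}, $W$ contains $f_\alpha^jv$ for $0\le j\le k$. This vector generates an irreducible $L$-module, of dimension
\[
m_j=(j+1)\binom{j+q-1}{j}\ \text{ for }\SG(2,2m),\qquad
m_1,m_2,m_3,\ldots=8,35,112,\ldots\ \text{ for }F_4/P_4 .
\]
The averages $A_k=(m_1+\dots+m_k)/k$ increase with $k$, and \eqref{eq:upper} requires $A_k<n(n+1)/\iota$. Moreover, a weight with $(\nu,\omega)<0$ has depth greater than $2k$. So $W_j\ne0$ for $j\le2k+1$, by \eqref{eq:neg} and Lemma~\ref{lem:basic}(a).
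\begin{itemize}
\item For $\SG(2,2m)$ with $q\ge4$ we have
\[
A_2=q+\frac{3q(q+1)}4\ge4q+3>4q+2+\frac6{q+3}=\frac{n(n+1)}\iota .
\]
\item For $F_4/P_4$ we have $n(n+1)/\iota<22<A_3$, so $k=2$. But then $w-1\ge8+35+3>44$.
\item For $\SG(2,6)$ we have $n(n+1)/\iota=56/5<27/2=A_4$, so $k\le3$. The piece $W_2$ also contains the $3$-dimensional module $T_2$. A weight of odd depth has $x_1\ne x_2$ and $y\ne0$, so a nonzero piece of odd depth has dimension at least $4$. Hence $w-1\ge13+3+9=25$ for $k=2$, and $w-1\ge29+3+10=42$ for $k=3$.
\end{itemize}
Each of these contradicts \eqref{eq:upper}.
\end{proof}

\subsection{The varieties with $r\ge2$}

Let $D\subseteq V(\omega)$ be the $P$-submodule generated by the extremal vector of weight $\mu$.

\begin{lemma}\label{lem:D}
If $r\ge2$ and $X\ne F_4/P_3$, then $\dim D-1\ge n(n+1)/\iota$.
\end{lemma}
\begin{proof}
The exceptional groups are treated in Appendix~\ref{app:exc}. Let $X=\OG(a,m)$ and $q=m-2a\ge3$. Then
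\[
n=aq+\binom a2,\qquad \iota=q+a-1,\qquad \mu=(0,-1,1^{a-2};1,0,\dots,0).
\]
So $\dim D_3=a(a^2-1)q/3$, and $\dim D_1=aq$ by Lemma~\ref{lem:basic}(a).

By Lemma~\ref{lem:basic}(b), the piece $D_2$ has the weight $\mu+\varepsilon_2+\varepsilon_{a+2}$ if $q\ge4$, and the weight $\mu+\varepsilon_2$ if $q=3$. This weight has the form $(0,0,1^{a-2};y)$, where $y$ is a root of $\mathfrak{so}_q$. We may permute the first $a$ entries and replace $y$ by $0$ or $-y$, so $\dim D_2\ge3\binom a2$. Altogether
\[
\dim D-1-n\ge a(a-1)\left(\frac{(a+1)q}3+1\right)\ge a(a-1)\left(q+\frac a2\right).
\]
This is at least $\frac n\iota(n+1-\iota)$, since $n/\iota\le a$ and
\[
n+1-\iota=(a-1)\left(q+\frac a2-1\right)+1\le(a-1)\left(q+\frac a2\right). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:r2}
If $r\ge2$, then there is no destabilizing submodule.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:extremal} and Lemma~\ref{lem:hilbert}, a destabilizing $W$ satisfies $w-1\ge k(\dim D-1)$. By Lemma~\ref{lem:D} this contradicts \eqref{eq:upper}, unless $X=F_4/P_3$.

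In that case $n=20$ and $\iota=7$, and we have to show that $w-1\ge60k$. In the coordinates of \cite{Bou68},
\[
\omega=\tfrac12(3,1,1,1),\quad \theta=(1,1,0,0),\quad \sigma=(0,1,0,0),\quad \mu=\tfrac12(1,-3,1,1).
\]
The group $L$ has type $A_2A_1$. The first factor permutes the last three coordinates, and the second has the root $\frac12(1,-1,-1,-1)$. Apply Lemma~\ref{lem:basic}(b) to $\mu$ and the positive roots $\frac12(1,1,\mp1,-1)$. We find the following weights $\nu$ of $D$, listed with the number of weights that each one forces under $L$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$\nu$ & depth $j$ & $(\nu,\omega)$ & weights under $L$ & $\dim\g_{-j}$\\
\midrule
$\frac12(1,-3,1,1)$ & $5$ & $1/2$ & $6\cdot2$ & $0$\\
$(1,-1,0,0)$ & $4$ & $1$ & $3\cdot3$ & $3$\\
$(1,-1,1,0)$ & $3$ & $3/2$ & $7\cdot2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
In particular $\dim D\ge36$. The $L$-orbit of the extremal line is $\PP^2\times\PP^1$. For $k\ge2$, Lemma~\ref{lem:hilbert} with $d=3$ therefore gives $w-1\ge137k/2$.

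For $k=1$, the module $W/T$ has dimensions at least $12$, $6$, $12$ in depths $5$, $4$, $3$. These pieces contribute at least $30$ to the sum of the $(\nu,\omega)$ over $W/T$. That sum is negative, and every weight of $V$ has $(\nu,\omega)\ge-3$. So $W/T$ contains more than $10$ further independent weight vectors, and $w-1>20+30+10$.
\end{proof}

\subsection{Indecomposability}

The passage from homogeneous subbundles to arbitrary subsheaves is due to Rohmfeld \cite{Roh91}, see also \cite{Fai06}. We recall the argument.

\begin{lemma}\label{lem:rohmfeld}
Let $E$ be a homogeneous bundle on $X$ all of whose proper nonzero homogeneous subbundles have smaller slope. Then $E\cong E'\otimes U$ equivariantly, where $E'$ is stable and homogeneous and $U$ is an irreducible $G$-module.
\end{lemma}
\begin{proof}
A $G$-invariant subsheaf of $E$ is a homogeneous subbundle. The Harder--Narasimhan filtration is invariant, so $E$ is semistable. The sum of all saturated stable subsheaves with the slope of $E$ is also invariant, so it is all of $E$. Hence $E$ contains a direct sum of such subsheaves which has the same rank and degree as $E$. Both sheaves are reflexive, so they coincide and $E$ is polystable.

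The connected group $G$ preserves each isotypic component, so there is only one. Thus $E=E'\otimes U$ with $E'$ stable and $\End E=\End U$. As $G$ is simply connected, its action on $\End U$ comes from a representation on $U$. This makes $E'=\Hom_{\End U}(U,E)$ homogeneous. Finally, a proper nonzero submodule of $U$ would give a homogeneous subbundle of the same slope as $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:r1} and~\ref{prop:r2}, Lemma~\ref{lem:rohmfeld} applies to $\NN_{X/\PP(V)}(-k)$. So $V/T\cong M\otimes U$, where $M$ is a $P$-module and $U$ is an irreducible $G$-module. We have to show that $U$ is trivial. Suppose that it is not.

Under the Borel subgroup, $V$ is generated by its lowest weight vector. This has weight $-k\omega^*$, where $\omega^*$ is again a fundamental weight. The weight spaces of the weights $-k\omega^*+\alpha_i$, with $\alpha_i$ simple, therefore have total dimension one.

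Up to a character of the Borel subgroup, $M$ is a quotient of $M\otimes U$. So it is also generated by a lowest weight vector $z$. Let $u$ be the lowest weight vector of $U$. Then $z\otimes u$ has weight $-k\omega^*$, and $e_{\alpha_i}u\neq0$ for some $i$. If $\dim M>1$, then also $e_{\alpha_j}z\ne0$ for some $j$. The vectors $z\otimes e_{\alpha_i}u$ and $e_{\alpha_j}z\otimes u$ would be independent, which is impossible. Hence $M$ is one-dimensional, say of weight $-b\omega$. We have $b>0$, because $b\dim U=c(T)$.

The weight $b\omega-k\omega^*$ of $u$ is antidominant and nonzero. This forces $\omega^*=\omega$, $b<k$ and $U=V((k-b)\omega)$. In particular $k\ge2$. Restricting to a hyperplane section, we get
\[
n+1=\dim V-\dim U\ge h^0(\OO_X(k))-h^0(\OO_X(k-1))\ge\binom{k+n-1}{n-1}\ge\binom{n+1}2 .
\]
So $n=2$ and $X=\PP^2$. But for $\PP^2$ we have $\omega^*\ne\omega$.
\end{proof}

\appendix

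\section{The exceptional groups}\label{app:exc}

We complete the proof of Lemma~\ref{lem:D}.

Suppose first that $X$ is an adjoint variety, so that $\omega=\theta$ and $\iota=(n+1)/2$. Then $\mu=-\alpha$, and $D=\bigoplus_{i\ge-1}\g_i$ by Lemma~\ref{lem:basic}(a). Hence
\[
\dim D-1=2n+\dim\g_0-2\ge2n=\frac{n(n+1)}{\iota}.
\]

Up to the symmetry of $E_6$, fifteen varieties remain. In each of them $\alpha$ is long, so it has coefficient $r$ in $\theta$. By Lemma~\ref{lem:basic}(b), the module $D$ has the weights
\begin{equation}\label{eq:first}
\omega-\sigma-(i-1)\theta,\qquad 1\le i\le r .
\end{equation}
With each of these it has all the weights of the irreducible $L$-module of that extremal weight, and we count them.

The restriction of $\sigma+(i-1)\theta$ to the semisimple part of $L$ can be read from the Dynkin diagram. It has label $i$ at $\alpha_0$, label $-1$ at each node which is adjacent to the path from $\alpha_0$ to $\alpha$ but not on it, and label $0$ elsewhere. For $F_4/P_2$ the label $-1$ is replaced by $-2$. In the table below, the factor of $L$ containing $\alpha_0$ is written first. The next column gives the dominant form of the weight on this factor, with trailing zeros omitted.

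In six cases we use further weights. Choose a root $\sigma'$ orthogonal to $\sigma$ in the orbit of $\sigma$ under the Weyl group of the other factors of $L$. Then $\langle\sigma',\theta\rangle=1$ and $\langle\mu,\theta-\sigma'\rangle=-1$. Two applications of Lemma~\ref{lem:basic}(b) show that $D$ also has the weights
\begin{equation}\label{eq:second}
\omega-\sigma-\sigma'-(i-2)\theta,\qquad 2\le i\le r .
\end{equation}
The six cases are $E_6/P_4$, $E_7/P_3$, $E_7/P_4$, $E_8/P_6$, $E_8/P_7$ and $F_4/P_2$. On the other factors of $L$, and up to duality, $\sigma$ is an extremal weight of
\[
\CC^3\otimes\CC^3,\quad \wedge^2\CC^6,\quad \CC^2\otimes\CC^4,\quad \CC^{16},\quad \CC^{27},\quad \operatorname{Sym}^2\CC^3,
\]
respectively, and $\sigma+\sigma'$ is an extremal weight of
\[
\wedge^2\CC^3\otimes\wedge^2\CC^3,\quad \wedge^4\CC^6,\quad \wedge^2\CC^4,\quad \CC^{10},\quad (\CC^{27})^\vee,\quad (\operatorname{Sym}^2\CC^3)^\vee .
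\]

The weights \eqref{eq:first} and \eqref{eq:second} have depths $1+(i-1)r$ and $2+(i-2)r$. These are positive and pairwise distinct, so the counts add up to a lower bound for $\dim D-1$.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lrrrlllr}
\toprule
$X$ & $n$ & $\iota$ & $r$ & $L$ & weight & number of weights found & $\left\lceil\frac{n(n+1)}\iota\right\rceil$\\
\midrule
$E_6/P_3$ & 25 & 9 & 2 & $A_4A_1$ & $(i,1,1)$ & $2(10+35)=90$ & 73\\
$E_6/P_4$ & 29 & 7 & 3 & $A_1A_2A_2$ & $(i)$ & $9(2+3+4)+9(3+4)=144$ & 125\\
$E_7/P_2$ & 42 & 14 & 2 & $A_6$ & $(i,1,1,1)$ & $35+161=196$ & 129\\
$E_7/P_3$ & 47 & 11 & 3 & $A_1A_5$ & $(i)$ & $15(2+3+4)+15(3+4)=240$ & 206\\
$E_7/P_4$ & 53 & 8 & 4 & $A_2A_1A_3$ & $(i)$ & $8(3+6+10+15)+6(6+10+15)=458$ & 358\\
$E_7/P_5$ & 50 & 10 & 3 & $A_4A_2$ & $(i,1)$ & $3(10+30+65)=315$ & 255\\
$E_7/P_6$ & 42 & 13 & 2 & $D_5A_1$ & $(i-\frac12,\frac12,\dots,\frac12)$ & $2(16+96)=224$ & 139\\
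$E_8/P_1$ & 78 & 23 & 2 & $D_7$ & $(i-\frac12,\frac12,\dots,\frac12)$ & $64+512=576$ & 268\\
$E_8/P_2$ & 92 & 17 & 3 & $A_7$ & $(i,1,1)$ & $56+238+672=966$ & 504\\
$E_8/P_3$ & 98 & 13 & 4 & $A_6A_1$ & $(i,1)$ & $2(21+77+203+455)=1512$ & 747\\
$E_8/P_4$ & 106 & 9 & 6 & $A_4A_2A_1$ & $(i)$ & $6(5+15+35+70+126+210)=2766$ & 1261\\
$E_8/P_5$ & 104 & 11 & 5 & $A_3A_4$ & $(i)$ & $10(4+10+20+35+56)=1250$ & 993\\
$E_8/P_6$ & 97 & 14 & 4 & $A_2D_5$ & $(i)$ & $16(3+6+10+15)+10(6+10+15)=854$ & 679\\
$E_8/P_7$ & 83 & 19 & 3 & $A_1E_6$ & $(i)$ & $27(2+3+4)+27(3+4)=432$ & 367\\
$F_4/P_2$ & 20 & 5 & 3 & $A_1A_2$ & $(i)$ & $6(2+3+4)+6(3+4)=96$ & 84\\
\bottomrule
\end{tabular}
\end{center}

In every row the count exceeds the last entry. This proves Lemma~\ref{lem:D}.

\section{Picard number two}\label{app:two}

The assumption on the Picard number in Theorem~\ref{thm:main} cannot be dropped, even if one asks only for semistability.

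\begin{example}
Let $Q\subset\PP^{m+1}$ be a smooth quadric of dimension $m\ge3$, and consider the Segre embedding of $X=Q\times\PP^1$ in $\PP^{2m+3}$. We compute degrees with respect to $\OO_X(1,1)$, so that $\OO_X(1,0)$ has degree $2m$ and $\OO_X(0,1)$ has degree $2$.

The normal bundle has rank $m+2$ and determinant $\OO_X(m+4,2m+2)$, which has degree $2m^2+12m+4$. It contains the normal bundle $\OO_X(2,0)$ of $X$ in $\PP^{m+1}\times\PP^1$, which has degree $4m$. Since
\[
4m(m+2)-(2m^2+12m+4)=2(m^2-2m-2)>0,
\]
the normal bundle of $X$ is unstable.
\end{example}

\begin{thebibliography}{AGL07}

\bibitem[AB10]{AB10} H.~Azad and I.~Biswas, \emph{A note on the tangent bundle of $G/P$}, Proc. Indian Acad. Sci. Math. Sci. 120 (2010).

\bibitem[AGL07]{AGL07} C.~Arezzo, A.~Ghigi and A.~Loi, \emph{Stable bundles and the first eigenvalue of the Laplacian}, J. Geom. Anal. 17 (2007).

\bibitem[BG08]{BG08} L.~Biliotti and A.~Ghigi, \emph{Homogeneous bundles and the first eigenvalue of symmetric spaces}, Ann. Inst. Fourier 58 (2008).

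\bibitem[BLY94]{BLY94} J.-P.~Bourguignon, P.~Li and S.-T.~Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994).

\bibitem[Bou68]{Bou68} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem[CLV26]{CLV26} I.~Coskun, E.~Larson and I.~Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem[EL92]{EL92} L.~Ein and R.~Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179, 1992.

\bibitem[Fai06]{Fai06} S.~Faini, \emph{On simple and stable homogeneous bundles}, Boll. Unione Mat. Ital. Sez. B (8) 9 (2006).

\bibitem[Fut88]{Fut88} A.~Futaki, \emph{K\"ahler--Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

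\bibitem[KM16]{KM16} J.~O.~Kleppe and R.~M.~Mir\'o-Roig, \emph{On the normal sheaf of determinantal varieties}, J. Reine Angew. Math. 719 (2016).

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[LM03]{LM03} J.~M.~Landsberg and L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).

\bibitem[Ram66]{Ram66} S.~Ramanan, \emph{Holomorphic vector bundles on homogeneous spaces}, Topology 5 (1966).

\bibitem[Roh91]{Roh91} R.~F.~Rohmfeld, \emph{Stability of homogeneous vector bundles on $\mathbb{CP}_n$}, Geom. Dedicata 38 (1991).

\bibitem[Sha24]{Sha24} R.~Shang, \emph{Slope semistability of Veronese normal bundles}, arXiv:2411.16664.

\bibitem[Ume78]{Ume78} H.~Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. 69 (1978).

\bibitem[UY86]{UY86} K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).

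\end{thebibliography}

\end{document}
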